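\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pa}{\partial}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Conjugacy and out-splitting for countable graphs]{Conjugacy and Out-Splitting for One-Sided Edge Shifts of Countable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
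\subjclass[2020]{37B10, 46L55, 16S88}
\keywords{Edge shifts, countable graphs, one-sided conjugacy, out-splitting, total amalgamation, graph $C^*$-algebras}

\begin{abstract}
Ott, Tomforde, and Willis proved that conjugacy of the edge shifts of two countable graphs with no sinks and no sources forces the graph groupoids and graph $C^*$-algebras to be isomorphic. We prove that the edge shifts are conjugate if and only if the graphs themselves become isomorphic after out-splittings in which each vertex is split finitely often. For boundary path spaces this holds for all countable graphs, which extends Williams' theorem on one-sided conjugacy with no finiteness hypothesis. The conjugacies obtained from splittings are dense among all conjugacies. For graphs with finitely many vertices and possibly infinitely many edges we give a computable complete invariant. We also obtain explicit isomorphisms of the graph algebras, together with a converse.
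\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite directed graph gives rise to a one-sided shift space, whose points are the infinite paths in the graph. Different graphs may give conjugate shifts, and the simplest way this happens is through \emph{out-splitting}: one replaces a vertex by several copies, distributes its outgoing edges among them, and duplicates its incoming edges. Williams \cite{Wil} proved that there is no other way. Two finite graphs have conjugate one-sided shifts exactly when they are related by out-splittings and their inverses, and this can be decided by comparing their ``total amalgamations'' (see also \cite{BFK} and \cite[Chapter~2]{Kit}).

For a countable graph $E$ with no sinks, Ott, Tomforde, and Willis \cite{OTW} introduced a compact edge shift $X_E$. When $E$ and $F$ also have no sources, they showed that $X_E\cong X_F$ implies that the groupoids $\G_E$ and $\G_F$ are isomorphic, and hence that $C^*(E)\cong C^*(F)$ \cite[Theorem~8.8 and Corollary~8.9]{OTW}. For row-finite graphs they gave formulas for an isomorphism, provided the conjugacy and its inverse are bounded sliding block codes \cite[Theorem~8.16]{OTW}.

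Our purpose is to strengthen the conclusion of their theorem until it becomes equivalent to the hypothesis. Call a graph a \emph{splitting} of $E$ if it is the result of a finite or infinite sequence of out-splittings in which each vertex of $E$, together with its descendants, is split only finitely often. For countable graphs with no sinks and no sources we prove that
\[
X_E\cong X_F \iff \text{some splitting of $E$ is isomorphic to some splitting of $F$.}
\]
If the edge shifts are replaced by the boundary path spaces $\Pa E$ and $\Pa F$, the same equivalence holds for \emph{all} countable graphs. Sinks, sources, infinite emitters, infinite receivers, and infinitely many vertices are allowed, and nothing is assumed about the conjugacy. For row-finite graphs with no sinks this classifies the usual one-sided countable-state Markov shifts with the product topology.

The classical proof decomposes a given conjugacy into splittings, by induction on the size of its coding window. For infinite graphs there need be no window, and a given conjugacy need not decompose at all. We therefore change the conjugacy. We cut each path at its visits to a finite set of vertices and recode the pieces, so that the past of these vertices is coded independently of their future. This lets us match finitely many vertices of the two graphs at a time without disturbing those already matched. A back-and-forth argument then gives an isomorphism of graphs.

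Much of the work since \cite{OTW} has concerned the relation between conjugacy and algebras. Brownlowe, Carlsen, and Whittaker \cite[Section~6.1]{BCW} showed for arbitrary graphs that a conjugacy of boundary path spaces induces a diagonal-preserving isomorphism of $C^*$-algebras. They also showed that the out-splittings of Bates and Pask \cite{BP} induce conjugacies; the easy direction of our theorem is a routine extension of this. Gon\c{c}alves and Royer \cite{GR} treated ultragraphs. Conjugacy has been characterized by isomorphisms of groupoids or algebras that preserve additional structure: by Brix and Carlsen \cite{BC} for shifts of finite type, by Armstrong, Brix, Carlsen, and Eilers \cite{ABCE} for local homeomorphisms, and by Boava, de~Castro, Gon\c{c}alves, and van~Wyk \cite{BCGW1,BCGW2} for the shift spaces of \cite{OTW}. These characterizations do not say how the two graphs are related. A combinatorial and algorithmic study of conjugacy for graphs is announced in \cite{ABCE}. We have not seen it, and it may overlap with our results, particularly those for graphs with finitely many vertices.

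In Section~\ref{sec:paths} we compare edge shifts with boundary path spaces, and in Section~\ref{sec:split} we describe splittings by Markov partitions. Section~\ref{sec:straight} contains the recoding argument. In Section~\ref{sec:main} we prove the classification (Theorem~\ref{thm:main} and Corollary~\ref{cor:edge}), and show that every conjugacy can be approximated by conjugacies that come from splittings.

In Section~\ref{sec:finite} we extend the total amalgamation to graphs with finitely many vertices and infinitely many edges, and deduce that conjugacy is decidable for them (Theorem~\ref{thm:finite}). Section~\ref{sec:examples} shows that three natural strengthenings of our results are false. In Section~\ref{sec:algebras} we obtain explicit isomorphisms of graph $C^*$-algebras and Leavitt path algebras with no row-finiteness or boundedness assumption, and we prove that $C^*$-isomorphisms of this form characterize conjugacy (Theorem~\ref{thm:algebra}).

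\medskip

\noindent\textbf{Notation and Terminology:} We write $\N=\{1,2,\ldots\}$. A \emph{graph} $E=(E^0,E^1,r,s)$ always has countably many vertices and edges, and a path $e_1e_2\ldots$ satisfies $r(e_i)=s(e_{i+1})$. Vertices are paths of length zero, $l(\mu)$ is the length of $\mu$, $E^*$ is the set of finite paths, and $E^*v$ is the set of those with range $v$. A vertex is \emph{singular} if it is a sink or an infinite emitter. The number of edges from $u$ to $v$ is $A_E(u,v)\in\{0,1,\ldots,\infty\}$. A set $U$ \emph{cuts} a set $V$ if $V$ meets both $U$ and its complement.

\section{Boundary Path Spaces and Edge Shifts}\label{sec:paths}

We shall work mostly with boundary path spaces, since they are defined for every graph. Here we record the facts we need about them and explain how to pass to edge shifts.

\begin{definition}
The \emph{boundary path space} $\Pa E$ consists of the infinite paths in $E$ and the finite paths whose range is singular. The \emph{cylinder} of $\mu\in E^*$ is the nonempty set $Z(\mu):=\{\mu y: y\in\Pa E,\ s(y)=r(\mu)\}$. The sets $Z(\mu)\setminus\bigcup_{e\in S}Z(\mu e)$, with $S\subseteq s^{-1}(r(\mu))$ finite, are a basis of compact open sets for a Hausdorff topology on $\Pa E$ \cite{Web}. The shift $\sigma$ is defined on paths of positive length by $\sigma(ey)=y$, and it maps $Z(e)$ homeomorphically onto $Z(r(e))$. A \emph{conjugacy} $\phi:\Pa E\to\Pa F$ is a homeomorphism that preserves lengths and commutes with $\sigma$. If one exists, we write $\Pa E\cong\Pa F$.
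\end{definition}

Observe that
\begin{equation}\label{eq:count}
A_E(u,v)=|\sigma^{-1}(y)\cap Z(u)|\qquad\text{for every } y\in Z(v).
\end{equation}

\begin{lemma}\label{lem:cut}
If $U\subseteq\Pa E$ is compact and open, then $U$ cuts $Z(\mu)$ for only finitely many $\mu\in E^*$.
\end{lemma}

\begin{proof}
The set $U$ is a Boolean combination of finitely many cylinders $Z(\nu)$, and $Z(\nu)$ can cut $Z(\mu)$ only if $\mu$ is an initial subpath of $\nu$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\psi:\Pa E\to\Pa F$ be a bijection that preserves lengths and commutes with $\sigma$. If $\psi^{-1}(Z(\nu))$ is compact and open whenever $l(\nu)\le1$, then $\psi$ is a conjugacy.
\end{lemma}

\begin{proof}
Since $\psi^{-1}(Z(f\nu))=\psi^{-1}(Z(f))\cap\sigma^{-1}(\psi^{-1}(Z(\nu)))$, induction shows that every cylinder has compact open preimage. Thus $\psi$ is continuous, and for each $w\in F^0$ it maps the compact open set $\psi^{-1}(Z(w))$ homeomorphically onto $Z(w)$.
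\end{proof}

Suppose $E$ has no sinks, and let $\Pa E^{\ge1}$ be the space of boundary paths of positive length. By \cite[Proposition~5.12 and Remark~8.4]{OTW}, the \emph{edge shift} $X_E$ is $\Pa E^{\ge1}$ if $E^1$ is finite, and is the one-point compactification $\Pa E^{\ge1}\cup\{\vec0\}$ otherwise. The point $\vec0$ has length zero. The shift of $X_E$ agrees with $\sigma$ on paths of length at least two and sends all other points to $\vec 0$. Conjugacies of edge shifts are again length-preserving homeomorphisms that commute with the shifts.

\begin{definition}
Let $E^\flat$ be the graph obtained from $E$ by deleting every source that is an infinite emitter and giving each edge it emitted a new source vertex of its own.
\end{definition}

Clearly $X_{E^\flat}=X_E$, and $E^\flat=E$ if $E$ has no sources or is row-finite. The next result is essentially \cite[Proposition~8.7]{OTW}.

\begin{proposition}\label{prop:flat}
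Let $E$ and $F$ be graphs with no sinks. Conjugacies $X_E\to X_F$ correspond bijectively to conjugacies $\Pa E^\flat\to\Pa F^\flat$, with corresponding maps agreeing on paths of positive length.
\end{proposition}

\begin{proof}
We may assume $E=E^\flat$ and $F=F^\flat$. A conjugacy $\Pa E\to\Pa F$ restricts to a homeomorphism $\Pa E^{\ge1}\to\Pa F^{\ge1}$. Since $\Pa E^{\ge1}$ is compact exactly when $E^1$ is finite, this extends uniquely to a conjugacy $X_E\to X_F$.

Conversely, let $\phi:X_E\to X_F$ be a conjugacy. Each infinite emitter $v$ is the range of some edge $e$. The map $Z(v)\to\Pa F$ given by $y\mapsto\sigma(\phi(ey))$ is continuous, agrees with $\phi$ on the dense subset $Z(v)\setminus\{v\}$, and sends $v$ to a path of length zero. By density it does not depend on $e$. Thus $\phi|_{\Pa E^{\ge1}}$ extends uniquely to a continuous map $\Pa E\to\Pa F$, which preserves lengths and commutes with $\sigma$. The same holds for $\phi^{-1}$, and the two extensions are mutually inverse by density.
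\end{proof}

\section{Splittings of Countable Graphs}\label{sec:split}

In this section we define splittings and translate them into partitions of the boundary path space. For finite graphs this translation goes back to Williams.

\begin{definition}[cf.~\cite{BP}]
Let $v\in E^0$, and partition $s^{-1}(v)$ into nonempty sets $\cE_1,\ldots,\cE_m$, where $m\ge2$ and at most one $\cE_j$ is infinite. The \emph{out-splitting} of $E$ at $v$ replaces $v$ by vertices $v^1,\ldots,v^m$, and replaces each edge $e$ with range $v$ by copies $e^1,\ldots,e^m$ with $r(e^i)=v^i$. An edge of $\cE_j$, or a copy of one, is given the source $v^j$. All other sources and ranges are unchanged.
\end{definition}

\begin{definition}
Let $E=E_0,E_1,E_2,\ldots$ be a finite or infinite sequence of graphs, each an out-splitting of the one before. Every vertex of $E_n$ is a \emph{descendant} of a unique vertex of $E$, where an unsplit vertex is its own descendant. Suppose that for each $v\in E^0$ only finitely many steps take place at descendants of $v$. Then for all $u,v\in E^0$ the descendants of $u$ and $v$, and the edges between them, are eventually constant. These eventual vertices and edges form a graph, which we call a \emph{splitting} of $E$. It is a \emph{finite splitting} if the sequence is finite. Two graphs have a \emph{common splitting} if a splitting of one is isomorphic to a splitting of the other.
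\end{definition}

\begin{definition}
A \emph{Markov partition} of $\Pa E$ is a partition $\cP$ into nonempty compact open sets, each contained in some $Z(v)$ with $v\in E^0$, such that $eP$ is contained in a member of $\cP$ whenever $e\in E^1$, $P\in\cP$, and $P\subseteq Z(r(e))$. The graph $E_\cP$ has vertex set $\cP$ and one edge $(e,P)$ for each such $e$ and $P$. This edge has range $P$, and its source is the member containing $eP$.
\end{definition}

\begin{lemma}\label{lem:kappa}
Let $\cP$ be a Markov partition, and write $[x]$ for the member containing $x$. Then
\[
\kappa_\cP(x):=(x_1,[\sigma x])(x_2,[\sigma^2x])\ldots,\qquad \kappa_\cP(x):=[x]\ \text{ if } l(x)=0,
\]
defines a conjugacy $\Pa E\to\Pa E_\cP$ that carries each $P\in\cP$ onto $Z(P)$.
\end{lemma}

\begin{proof}
The paths of positive length in a member $P$ form the disjoint union of the sets $eP'$, taken over the edges $(e,P')$ that $P$ emits. If $P$ contains no path of length zero, compactness shows that $P$ is not singular. If $P$ contains a sink $v$, then $P=\{v\}$ is a sink. If $P$ contains an infinite emitter $v$, then $P$ contains $Z(e)$ for all but finitely many $e\in s^{-1}(v)$, so $P$ is an infinite emitter. Hence $v\mapsto[v]$ is a bijection between the sets of singular vertices. It follows that $\kappa_\cP$ takes values in $\Pa E_\cP$ and is injective. It preserves lengths and commutes with $\sigma$.

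We have $\kappa_\cP^{-1}(Z(P))=P$. For a path $\gamma=(e_1,P_1)\ldots(e_n,P_n)$ we have $\kappa_\cP^{-1}(Z(\gamma))=e_1\ldots e_nP_n$, which is nonempty, compact, and open. By compactness every infinite path lies in the image. If $P_n=[v]$ with $v$ singular, then $\gamma=\kappa_\cP(e_1\ldots e_n)$. Thus $\kappa_\cP$ is surjective, and Lemma~\ref{lem:test} applies.
\end{proof}

Using $\kappa_\cP$, we identify the Markov partitions of $\Pa E_\cP$ with the Markov partitions $\cQ$ of $\Pa E$ that refine $\cP$. With this identification $(E_\cP)_\cQ=E_\cQ$.

\begin{lemma}\label{lem:moves}
Every splitting of $E$ has the form $E_\cP$ for a Markov partition $\cP$, with the descendants of $v$ being the members contained in $Z(v)$. Conversely, if a Markov partition $\cQ$ contains $Z(v)$ for all but finitely many $v\in E^0$, then $E_\cQ$ is a finite splitting of $E$.
\end{lemma}

\begin{proof}
Given an out-splitting at $v$, divide $Z(v)$ into the sets $\bigcup_{e\in\cE_j}Z(e)$, adding the point $v$ to the one with $\cE_j$ infinite if there is one. Together with the sets $Z(u)$ for $u\ne v$, these form a Markov partition whose graph is the out-splitting. The divisions that arise are exactly the partitions of $Z(v)$ into two or more nonempty compact open sets that cut no $Z(e)$ with $e\in E^1$.

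The sequence defining a splitting therefore gives successively finer Markov partitions, which are eventually constant on each $Z(v)$. The Markov condition for an edge $e$ involves only $Z(s(e))$ and $Z(r(e))$. Hence the limit partition is Markov, and its graph is the splitting.

For the converse we use induction on $d:=\sum_v(n_v-1)$, where $n_v$ is the number of members of $\cQ$ in $Z(v)$. If $d=0$, then $E_\cQ=E$. If $d>0$, the set of $\mu\in E^*$ for which a member of $\cQ$ cuts $Z(\mu)$ is nonempty, and it is finite by Lemma~\ref{lem:cut}. Choose a longest such $\mu$, and divide the points $y\in Z(r(\mu))$ according to the member of $\cQ$ containing $\mu y$. There are at least two parts. Each is a union of members of $\cQ$ by the Markov condition, and none cuts any $Z(e)$ by the choice of $\mu$. We obtain an out-splitting whose partition is refined by $\cQ$, and passing to it decreases $d$.
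\end{proof}

\begin{definition}
A \emph{split conjugacy} $\Pa E\to\Pa F$ is a map $\kappa_\cQ^{-1}\circ\iota\circ\kappa_\cP$, where $E_\cP$ and $F_\cQ$ are splittings and $\iota$ is induced by a graph isomorphism $E_\cP\to F_\cQ$.
\end{definition}

\begin{lemma}\label{lem:generate}
Let $\cU$ be a finite family of compact open subsets of $\Pa E$. Write $x\equiv y$ if $s(x)=s(y)$ and
\[
\mu x\in U\iff\mu y\in U\qquad\text{for all $\mu\in E^*s(x)$ and $U\in\cU$.}
\]
The equivalence classes form a Markov partition $\langle\cU\rangle$ whose graph is a finite splitting of $E$, and each $U\in\cU$ is a union of classes.
\end{lemma}

\begin{proof}
A pair $(\mu,U)$ imposes a condition only if $U$ cuts $Z(\mu)$, and there are finitely many such pairs. So the classes are compact and open, and $Z(v)$ is a single class for all but finitely many $v$. Since $x\equiv y$ implies $ex\equiv ey$, the partition is Markov, and Lemma~\ref{lem:moves} applies. For the last assertion take $\mu=s(x)$.
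\end{proof}

\section{Straightening a Conjugacy}\label{sec:straight}

A conjugacy sends $\mu y$ to $\lambda\phi(y)$ for some path $\lambda$ with $l(\lambda)=l(\mu)$, and in general $\lambda$ depends on $y$. In this section we remove that dependence over a finite set of vertices.

\begin{definition}
Let $K\subseteq E^0$ and $L\subseteq F^0$ be finite, and let $h:K\to L$ be a function. A conjugacy $\phi:\Pa E\to\Pa F$ is \emph{compatible with $h$} if
\[
\phi^{-1}(Z(w))=\bigcup_{v\in h^{-1}(w)}Z(v)\qquad\text{for all } w\in L.
\]
It is \emph{straight over $h$} if, in addition, for each $v\in K$ there is a bijection $\Psi_v:E^*v\to F^*h(v)$ with $\phi(\mu y)=\Psi_v(\mu)\phi(y)$ for all $\mu\in E^*v$ and $y\in Z(v)$.
\end{definition}

The following elementary lemma will be used twice.

\begin{lemma}\label{lem:coherent}
Suppose we are given finitely many groupoids with the same finite set of objects, totally ordered by inclusion. For each pair of objects $v,v'$ joined by an arrow in the largest groupoid, one can choose an arrow $\theta_{v',v}:v\to v'$ so that $\theta_{v'',v'}\theta_{v',v}=\theta_{v'',v}$, and so that $\theta_{v',v}$ lies in each of the groupoids that has an arrow from $v$ to $v'$.
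\end{lemma}

\begin{proof}
Choose arrows of the smallest groupoid that form a spanning tree of each of its connected components. Enlarge this forest, by arrows of the next groupoid, to a spanning tree of each component of that groupoid, and continue. Let $\theta_{v',v}$ be the product of the arrows and inverses of arrows along the unique route from $v$ to $v'$ in the final forest.
\end{proof}

\begin{proposition}\label{prop:straight}
If some conjugacy $\phi:\Pa E\to\Pa F$ is compatible with $h:K\to L$, then some conjugacy $\psi:\Pa E\to\Pa F$ is straight over $h$.
\end{proposition}

\begin{proof}
In Steps 1--3 we use $\phi$ to identify $\Pa E$ and $\Pa F$ with a single space $X$. We write $Z_E$ and $Z_F$ for the two kinds of cylinders and $s_E(x)$ for the source of $x$ in $E$. Let
\[
W:=\bigcup_{v\in K}Z_E(v)=\bigcup_{w\in L}Z_F(w).
\]

\smallskip
\noindent\textsc{Step 1:} Transports. For $y\in W$ let
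\[
T_y:=\{(n,x): n\ge0,\ x\in X,\ \sigma^n(x)=y\}.
\]
If $y\in Z_E(v)$, then $\mu\mapsto(l(\mu),\mu y)$ identifies $E^*v$ with $T_y$. For $v\in K$ and $y,y'\in Z_E(v)$ we thus get a bijection $T_y\to T_{y'}$, which we call an \emph{$E$-slide}. In the same way, for $w\in L$ and $y,y'\in Z_F(w)$ we get an \emph{$F$-slide} $T_y\to T_{y'}$. A \emph{transport} is a composition of finitely many slides. Every transport has the form $(n,x)\mapsto(n,x')$ and has these properties:
\begin{itemize}
\item[(T1)] It commutes with the map $(n,x)\mapsto(n-1,\sigma x)$, defined for $n\ge1$.
\item[(T2)] If $w\in L$, then $x\in Z_F(w)$ if and only if $x'\in Z_F(w)$.
\item[(T3)] If $U\subseteq X$ is compact and open, then for all but finitely many $(n,x)$ we have $x\in U$ if and only if $x'\in U$.
\end{itemize}
It suffices to check these for slides. Property (T1) is clear. Property (T2) holds because membership in $Z_F(w)$ is determined by the source in either graph. Property (T3) is Lemma~\ref{lem:cut}, applied to $E$ or to $F$.

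\smallskip
\noindent\textsc{Step 2:} A coherent family of transports. For $k\ge0$ let $\sim_k$ be the equivalence relation on $K$ generated by the pairs $(v,v')$ for which some $Z_F(\nu)$ with $l(\nu)=k$ meets both $Z_E(v)$ and $Z_E(v')$. Then $v\sim_0v'$ if and only if $h(v)=h(v')$, and $\sim_{k+1}$ is contained in $\sim_k$. By Lemma~\ref{lem:cut} for $F$, there is $N\in\N$ such that $\sim_N$ is equality.

Call a transport \emph{$k$-fine} if $s_E(x)\sim_{k+1}s_E(x')$ for all $(n,x)$ in its domain with $n\ge1$ and $x\in W$. (Here $x'\in W$ by (T2).) This property passes to compositions and inverses. Every $E$-slide is $k$-fine. So is an $F$-slide between two points of a cylinder $Z_F(\nu)$ with $l(\nu)=k$, because then $x$ and $x'$ have the same first $n+k\ge k+1$ edges in $F$.

Choose $y_v\in Z_E(v)$ for each $v\in K$. Let $\Gamma_k$ be the groupoid with object set $K$ whose arrows from $v$ to $v'$ are the $k$-fine transports $T_{y_v}\to T_{y_{v'}}$. Then $\Gamma_N\subseteq\cdots\subseteq\Gamma_0$. If $v\sim_kv'$, then alternating $E$-slides with $F$-slides of the kind just described gives an arrow of $\Gamma_k$ from $v$ to $v'$. Lemma~\ref{lem:coherent} now provides transports $\theta_{v',v}:T_{y_v}\to T_{y_{v'}}$, for $h(v)=h(v')$, such that $\theta_{v'',v'}\theta_{v',v}=\theta_{v'',v}$ and such that $\theta_{v',v}$ is $k$-fine whenever $v\sim_kv'$ and $k\le N$.

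\smallskip
\noindent\textsc{Step 3:} Recoding finite paths. For each $w\in L$ choose $v_w\in h^{-1}(w)$, which is possible because $Z_F(w)\neq\emptyset$. For $v\in h^{-1}(w)$ let $\Theta_v$ be the bijection
\[
E^*v\cong T_{y_v}\xrightarrow{\ \theta_{v_w,v}\ }T_{y_{v_w}}\cong F^*w.
\]
We write $\Theta(\mu)$ for $\Theta_{r(\mu)}(\mu)$. For paths $\mu,\mu'$ with ranges in $K$ we have:
\begin{itemize}
\item[(a)] $\Theta$ preserves lengths and commutes with deleting the first edge.
\item[(b)] For $w\in L$, $s(\Theta(\mu))=w$ if and only if $s(\mu)\in h^{-1}(w)$.
\item[(c)] A given compact open set cuts $Z_E(\mu)\cup Z_F(\Theta(\mu))$ for only finitely many $\mu$.
\item[(d)] If $\Theta(\mu)=\Theta(\mu')$ has positive length and source in $L$, and $r(\mu)\sim_kr(\mu')$ with $k<N$, then $s(\mu)\sim_{k+1}s(\mu')$.
\end{itemize}
Indeed, (a) and (b) follow from (T1) and (T2). For (c), Lemma~\ref{lem:cut} shows that for all but finitely many $\mu$ neither cylinder is cut, and (T3) shows that for all but finitely many of these the two cylinders lie on the same side. For (d), put $v=r(\mu)$ and $v'=r(\mu')$. The equality $\Theta_v(\mu)=\Theta_{v'}(\mu')$ says that the $k$-fine transport $\theta_{v',v}$ sends $(l(\mu),\mu y_v)$ to $(l(\mu'),\mu'y_{v'})$.

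\smallskip
\noindent\textsc{Step 4:} The map $\psi$. A \emph{segment} of $E$ is a path $e_1\ldots e_n$ with $n\ge1$, $r(e_n)\in K$, and $r(e_i)\notin K$ for $i<n$. A \emph{tail} is a boundary path, possibly of length zero, none of whose edges has range in $K$. No condition is placed on the source of a segment or a tail. Segments and tails of $F$ are defined using $L$. By (a) and (b), $\Theta_v$ maps the segments ending at $v$ bijectively onto those ending at $h(v)$. By compatibility, $\phi$ maps the tails of $E$ bijectively onto those of $F$.

Every boundary path factors uniquely, either as an infinite product of segments or as a product of $n\ge0$ segments followed by a tail $z$. Define
\begin{align*}
\psi(\mu_1\mu_2\ldots)&:=\Theta(\mu_1)\Theta(\mu_2)\ldots,\\
\psi(\mu_1\ldots\mu_nz)&:=\Theta(\mu_1)\ldots\Theta(\mu_n)\phi(z).
\end{align*}
By (b) and the compatibility of $\phi$, the right-hand sides are boundary paths in factored form, and $s(\psi(x))=w\in L$ if and only if $s(x)\in h^{-1}(w)$. By (a), $\psi$ preserves lengths and commutes with $\sigma$.

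\smallskip
\noindent\textsc{Step 5:} $\psi$ is bijective. Consider first a path of $F$ with factorization $\lambda_1\ldots\lambda_nz'$. A preimage must have tail $z=\phi^{-1}(z')$. Its segments must then be $\mu_n=\Theta_{s(z)}^{-1}(\lambda_n)$, $\mu_{n-1}=\Theta_{s(\mu_n)}^{-1}(\lambda_{n-1})$, and so on. These are defined by (b), so there is exactly one preimage.

Now consider an infinite product $\lambda_1\lambda_2\ldots$ of segments. For $i\in\N$ define
\[
g_i:h^{-1}(r(\lambda_{i+1}))\to h^{-1}(r(\lambda_i)),\qquad g_i(v):=s(\Theta_v^{-1}(\lambda_{i+1})).
\]
Preimages $\mu_1\mu_2\ldots$ correspond, through $v_i=r(\mu_i)$, to sequences $(v_i)$ with $v_i=g_i(v_{i+1})$ for all $i$. Any two vertices in a fiber of $h$ are related by $\sim_0$, and $\sim_N$ is equality, so (d) shows that $g_i\circ\cdots\circ g_{i+N-1}$ is constant. Its value is the only possibility for $v_i$, and these values do satisfy $v_i=g_i(v_{i+1})$. Again there is exactly one preimage.

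\smallskip
\noindent\textsc{Step 6:} $\psi$ is a straight conjugacy. Let $U=Z(\nu)$ with $\nu\in F^*$ and $l(\nu)\le1$. If $\mu$ is a segment, then $\psi(Z(\mu))\subseteq Z(\Theta(\mu))$, and $U$ does not cut the latter set. Hence $\psi^{-1}(U)$ either contains $Z(\mu)$ or is disjoint from it. By (c), $\psi^{-1}(U)\cap Z(\mu)=\phi^{-1}(U)\cap Z(\mu)$ for all but finitely many segments $\mu$. Every point outside the cylinders of segments is a tail, and $\psi=\phi$ on tails. Thus $\psi^{-1}(U)$ is obtained from $\phi^{-1}(U)$ by adding and removing finitely many cylinders, so it is compact and open. By Lemma~\ref{lem:test}, $\psi$ is a conjugacy, and by Step~4 it is compatible with $h$.

Finally, let $v\in K$ and $y\in Z(v)$. Since $\psi$ is a conjugacy, the equation $\psi(\mu y)=\lambda\psi(y)$ with $l(\lambda)=l(\mu)$ defines a bijection $\mu\mapsto\lambda$ from $E^*v$ onto $F^*h(v)$. If $\mu$ is the product of the segments $\mu_1,\ldots,\mu_n$, then $\lambda=\Theta(\mu_1)\ldots\Theta(\mu_n)$, which does not depend on $y$.
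\end{proof}

\section{Conjugacy and Common Splittings}\label{sec:main}

We now build an isomorphism between splittings of two conjugate graphs, finitely many vertices at a time.

\begin{definition}
A \emph{matching} from $E$ to $F$ is a bijection $h:K\to L$, between finite sets $K\subseteq E^0$ and $L\subseteq F^0$, with which some conjugacy $\Pa E\to\Pa F$ is compatible.
\end{definition}

The inverse of a matching is a matching, and \eqref{eq:count} gives
\begin{equation}\label{eq:match}
A_E(u,v)=A_F(h(u),h(v))\qquad\text{for all } u,v\in K.
\end{equation}
By Proposition~\ref{prop:straight}, every matching has a conjugacy that is straight over it.

\begin{lemma}\label{lem:extend}
Let $\phi$ be straight over a matching $h:K\to L$ from $E$ to $F$, and let $M$ be finite with $L\subseteq M\subseteq F^0$. Then there are finite splittings $E_\cP$ and $F_\cQ$, in which no vertex of $K$ or $L$ is split, and a matching $h'$ from $E_\cP$ to $F_\cQ$ that extends $h$. For each $w\in M$, the set $\phi^{-1}(Z(w))$ is a union of members of $\cP$, and $h'$ maps these members onto the descendants of $w$.
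\end{lemma}

\begin{proof}
Let $\cU:=\{\phi^{-1}(Z(w)):w\in M\}$ and $\cP:=\langle\cU\rangle$. If $v\in K$ and $\mu\in E^*v$, then by straightness all paths in $\phi(Z(\mu))$ have the same source, so no member of $\cU$ cuts $Z(\mu)$. Hence $Z(v)\in\cP$, and no vertex of $K$ is split.

Let $K'$ be the finite set of members of $\cP$ that lie in some member of $\cU$. Define $g:K'\to M$ by $P\subseteq\phi^{-1}(Z(g(P)))$. Then $\phi\circ\kappa_\cP^{-1}$ is compatible with $g$. Proposition~\ref{prop:straight} gives a conjugacy $\psi:\Pa E_\cP\to\Pa F$ that is straight over $g$, say with bijections $\Psi_P$.

Let $\cV:=\{\psi(Z(P)):P\in K'\}$ and $\cQ:=\langle\cV\rangle$. We claim that for $P\in K'$ the set $\psi(Z(P))$, which is a union of members of $\cQ$, is a single member. All of its points have source $g(P)$. Any $\lambda\in F^*g(P)$ equals $\Psi_P(\mu)$ for a path $\mu$ in $E_\cP$. For $y\in Z(P)$ and $P'\in K'$ we then have
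\[
\lambda\psi(y)=\psi(\mu y)\in\psi(Z(P'))\iff s(\mu)=P'.
\]
This condition does not depend on $y$, which proves the claim.

Put $h'(P):=\psi(Z(P))\in\cQ$ for $P\in K'$. Since $\psi$ is compatible with $g$, the map $h'$ takes $g^{-1}(w)$ bijectively onto the descendants of $w$, for each $w\in M$. The conjugacy $\kappa_\cQ\circ\psi$ is compatible with $h'$, so $h'$ is a matching. If $v\in K$, then $v$ is the only element of $g^{-1}(h(v))$. Hence $h(v)$ is not split and $h'(v)=h(v)$.
\end{proof}

The following is our extension of Williams' theorem.

\begin{theorem}\label{thm:main}
Let $E$ and $F$ be arbitrary countable graphs. Then $\Pa E\cong\Pa F$ if and only if $E$ and $F$ have a common splitting. Moreover, if $\phi:\Pa E\to\Pa F$ is a conjugacy and $U_1,\ldots,U_m\subseteq\Pa F$ are compact and open, then there is a split conjugacy $\psi$ with $\psi^{-1}(U_i)=\phi^{-1}(U_i)$ for all $i$.
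\end{theorem}

\begin{proof}
A common splitting gives a conjugacy by Lemmas~\ref{lem:kappa} and~\ref{lem:moves}. It remains to prove the last assertion.

By Lemma~\ref{lem:generate} we may replace $F$ by a finite splitting, and so assume there is a finite set $M\subseteq F^0$ such that each $U_i$ is a union of sets $Z(w)$ with $w\in M$. The conjugacy $\phi$ is straight over the empty matching. Apply Lemma~\ref{lem:extend} to obtain finite splittings $E_1$ and $F_1$ and a matching $h_1:K_1\to L_1$ between them.

List the elements of the disjoint union $E^0\sqcup F^0$ as $a_1,a_2,\ldots$, and suppose a matching $h_n:K_n\to L_n$ from $E_n$ to $F_n$ has been constructed. If $a_n\in F^0$, choose a conjugacy that is straight over $h_n$, and apply Lemma~\ref{lem:extend} to the union of $L_n$ with the descendants of $a_n$ in $F_n$. If $a_n\in E^0$, do the same for $h_n^{-1}$, with the two graphs interchanged. In either case we obtain finite splittings $E_{n+1}$ of $E_n$ and $F_{n+1}$ of $F_n$, and a matching $h_{n+1}$ extending $h_n$ in which all descendants of $a_n$ are matched. We stop if the list is exhausted.

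A matched vertex is never split afterward, so the descendants of each $a_n$ are split only finitely often. The two sequences therefore define splittings $E_\cP$ of $E$ and $F_\cQ$ of $F$, and the union of the $h_n$ is a bijection $h:\cP\to\cQ$. If $u,v\in K_n$, then all later out-splittings take place at other vertices and leave the edges from $u$ to $v$ unchanged. The same is true of $h(u)$ and $h(v)$. By \eqref{eq:match},
\[
A_{E_\cP}(u,v)=A_{E_n}(u,v)=A_{F_n}(h(u),h(v))=A_{F_\cQ}(h(u),h(v)).
\]
Hence $h$ extends to a graph isomorphism $E_\cP\to F_\cQ$. The resulting split conjugacy $\psi$ maps each $P\in\cP$ onto $h(P)$. Since $h$ extends $h_1$, the last assertion of Lemma~\ref{lem:extend} gives $\psi^{-1}(Z(w))=\phi^{-1}(Z(w))$ for $w\in M$. Thus $\psi^{-1}(U_i)=\phi^{-1}(U_i)$ for all $i$.
\end{proof}

\begin{remark}
The conjugacy is changed at every stage of this proof, and the successive conjugacies are not required to converge. Only the matchings pass to the limit.
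\end{remark}

\begin{corollary}\label{cor:edge}
Let $E$ and $F$ be countable graphs with no sinks. Then $X_E\cong X_F$ if and only if $E^\flat$ and $F^\flat$ have a common splitting. In particular, if no source of $E$ or $F$ is an infinite emitter, then $X_E\cong X_F$ if and only if $E$ and $F$ have a common splitting. Every conjugacy $X_E\to X_F$ is a uniform limit of conjugacies induced by common splittings of $E^\flat$ and $F^\flat$.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:flat} with Theorem~\ref{thm:main}. For the last assertion, partition the compact metrizable space $X_F$ into finitely many clopen sets of small diameter, and let $U_1,\ldots,U_m$ be those that do not contain $\vec0$.
\end{proof}

\section{Graphs with Finitely Many Vertices}\label{sec:finite}

In this section $E^0$ is finite, while $E^1$ may be infinite. These are the graphs whose $C^*$-algebras are unital. All of their splittings are finite, so by Theorem~\ref{thm:main} conjugacy among them is generated by single out-splittings. We shall turn this into an algorithm. An out-splitting never divides a singular vertex into two singular vertices, so Williams' total amalgamation has to be supplemented by a record of the singular vertices.

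For $C\subseteq E^0$ write $A_E(C,v):=\sum_{u\in C}A_E(u,v)$. Given an equivalence relation $R$ on $E^0$, let $R^+$ be the relation that holds between $v$ and $v'$ when
\begin{itemize}
\item[(i)] $A_E(C,v)=A_E(C,v')$ for every $R$-class $C$, and
\item[(ii)] $\{p:A_E(p,v)=\infty\}=\{p:A_E(p,v')=\infty\}$.
\end{itemize}
The operation $R\mapsto R^+$ preserves inclusions. Let $R_0$ be equality and $R_{k+1}:=R_k^+$. These relations increase, and after at most $|E^0|$ steps they reach a relation $R_\infty=R_\infty^+$. We write $[v]$ for the $R_\infty$-class of $v$.

\begin{definition}
The \emph{marked total amalgamation} $\tau(E)$ consists of
\begin{itemize}
\item[(1)] the set $V:=E^0/R_\infty$ with the matrix $B(C,[v]):=A_E(C,v)$,
\item[(2)] the set $S$ of singular vertices with the map $S\to V$, $p\mapsto[p]$, and
\item[(3)] the relation $I:=\{(p,[v]):A_E(p,v)=\infty\}\subseteq S\times V$.
\end{itemize}
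An isomorphism of two such structures is a pair of bijections $V\to V'$ and $S\to S'$ that preserves the matrix, the map, and the relation.
\end{definition}

\begin{theorem}\label{thm:finite}
Let $E$ and $F$ be graphs with finitely many vertices. Then $\Pa E\cong\Pa F$ if and only if $\tau(E)\cong\tau(F)$. In particular, conjugacy can be decided from the matrices $A_E$ and $A_F$.
\end{theorem}

\begin{proof}
For necessity, Theorem~\ref{thm:main} reduces the problem to a single out-splitting $E'$ of $E$. Let $\pi:(E')^0\to E^0$ send each vertex to the one it descends from. Then $A_{E'}(\pi^{-1}(u),v)=A_E(u,\pi(v))$. Also, $\pi$ is a bijection on singular vertices, and for singular $p$ we have $A_{E'}(p,v)=\infty$ if and only if $A_E(\pi(p),\pi(v))=\infty$. Hence $(\pi^{-1}R)^+=\pi^{-1}(R^+)$ for every equivalence relation $R$ on $E^0$. The copies of the split vertex have equal columns in $A_{E'}$, so $R_0'\subseteq\pi^{-1}R_0\subseteq R_1'$. By induction $R_k'\subseteq\pi^{-1}R_k\subseteq R_{k+1}'$. Therefore $R_\infty'=\pi^{-1}R_\infty$, and $\pi$ induces an isomorphism $\tau(E')\cong\tau(E)$.

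For sufficiency we reconstruct $\Pa E$ from $\tau(E)$. Let $T$ be the graph with vertex set $V$ and adjacency matrix $B$. We have $B(C,D)=\infty$ exactly when $(p,D)\in I$ for some $p\in S$ with $[p]=C$. In that case partition the edges from $C$ to $D$ into infinite sets, one for each such $p$. Let $O(p)$ be the set of all edges assigned to $p$ as $D$ varies.

Let $Y$ consist of the infinite paths in $T$ and the pairs $(\alpha,p)$ with $\alpha\in T^*$, $p\in S$, and $r(\alpha)=[p]$. Lengths and the shift on $Y$ are those of the underlying paths. Let $Y(\alpha)$ be the set of elements whose path begins with $\alpha$, and let
\[
Y(\alpha,p):=\{(\alpha,p)\}\cup\bigcup_{t\in O(p)}Y(\alpha t).
\]
The sets $Y(\alpha)$ and $Y(\alpha,p)$ separate points, so together with their complements they generate a Hausdorff topology. Up to conjugacy, $Y$ depends only on the isomorphism class of $\tau(E)$. It thus suffices to find a conjugacy $\Pa E\to Y$.

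Choose $N\in\N$ with $R_{N-1}=R_\infty$. For $1\le k\le N$ let $\Gamma_k$ be the following groupoid with object set $E^0$. An arrow $v\to v'$ is a bijection $\theta:r^{-1}(v)\to r^{-1}(v')$ such that $s(e)$ and $s(\theta(e))$ are $R_{k-1}$-related for all $e$ and equal for all but finitely many $e$. Then $\Gamma_1\subseteq\cdots\subseteq\Gamma_N$.

If $(v,v')\in R_k$, then $\Gamma_k$ has an arrow $v\to v'$. To see this, treat the edges from each $R_{k-1}$-class $C$ separately. If $A_E(C,v)=A_E(C,v')$ is finite, any bijection will do. Otherwise the set $J:=\{p\in C:A_E(p,v)=\infty\}$ is nonempty and is the same for $v'$. On both sides, group the edges according to their source in $J$, placing the finitely many edges from $C\setminus J$ in the group of one fixed element of $J$. All groups are infinite, and we choose bijections between corresponding groups.

Let $\theta_{v',v}$ be the arrows given by Lemma~\ref{lem:coherent}. For each $D\in V$ choose $v_D\in D$. The same grouping gives a bijection $b_D$ from $r^{-1}(v_D)$ onto the edges of $T$ with range $D$, such that $s(b_D(e))=[s(e)]$ for all $e$, and such that $s(e)\in S$ and $b_D(e)\in O(s(e))$ for all but finitely many $e$. Define
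\[
\ell(v):=[v],\qquad \ell(e):=b_D(\theta_{v_D,r(e)}(e))\quad\text{where } D=[r(e)].
\]
Then $\ell:E\to T$ is a graph homomorphism that is bijective on the edges entering each vertex, and it has two further properties:
\begin{itemize}
\item[(a)] For $p\in S$, the sets $\ell^{-1}(O(p))$ and $s^{-1}(p)$ differ by finitely many edges.
\item[(b)] If $\ell(e)=\ell(e')$ and $(r(e),r(e'))\in R_k$ with $1\le k\le N$, then $(s(e),s(e'))\in R_{k-1}$.
\end{itemize}
Property (b) holds because $e'=\theta_{r(e'),r(e)}(e)$ and this arrow lies in $\Gamma_k$.

Define $\Lambda:\Pa E\to Y$ by $\Lambda(x)=\ell(x)$ for infinite $x$ and $\Lambda(\mu)=(\ell(\mu),r(\mu))$ for finite $\mu$. This map preserves lengths and commutes with the shift. A finite path $\alpha$ in $T$ has exactly one lift ending at each vertex of the class $r(\alpha)$, so $\Lambda$ is bijective on elements of finite length. By (b), all lifts of a path of length $N$ have the same source. As in Step~5 of Proposition~\ref{prop:straight}, each infinite path in $T$ therefore has exactly one lift.

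The set $\Lambda^{-1}(Y(\alpha))$ is the union of the cylinders of the finitely many lifts of $\alpha$. By (a), the set $U_p:=\{p\}\cup\bigcup_{\ell(e)\in O(p)}Z(e)$ differs from $Z(p)$ by finitely many cylinders, so it is clopen. Hence so is
\[
\Lambda^{-1}(Y(\alpha,p))=\Lambda^{-1}(Y(\alpha))\cap\sigma^{-l(\alpha)}(U_p).
\]
Thus $\Lambda$ is a continuous bijection from a compact space onto a Hausdorff space, and it is a conjugacy.
\end{proof}

\begin{corollary}
Let $E$ and $F$ have finitely many vertices and no sinks. Let $E^\sharp$ be obtained from $E$ by identifying all sources that are infinite emitters, and define $F^\sharp$ likewise. Then $X_E\cong X_F$ if and only if $\tau(E^\sharp)\cong\tau(F^\sharp)$.
\end{corollary}

\begin{proof}
We have $X_{E^\sharp}=X_E$, so it suffices to show that $X_E\cong X_F$ if and only if $\Pa E^\sharp\cong\Pa F^\sharp$. The proof of Proposition~\ref{prop:flat} applies once we extend a conjugacy $\phi:X_E\to X_F$ over the source $p$ of $E^\sharp$ that is an infinite emitter, if there is one. Let $N_E$ be the set of boundary paths of positive length that begin at a source. These are the points of positive length with no preimage under the shift, so $\phi(N_E)=N_F$. If $p$ does not exist, then $N_E$ is compact. If it does, then $N_E$ is not compact, and its one-point compactification is the open subset $N_E\cup\{p\}$ of $\Pa E^\sharp$. Hence $p$ exists if and only if the corresponding vertex $p'$ of $F^\sharp$ does, and $p\mapsto p'$ is the required extension.
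\end{proof}

\section{Sharpness of the Classification}\label{sec:examples}

We give three examples in which infinite graphs depart from the classical theory. The first shows that infinite sequences of out-splittings are needed in Theorem~\ref{thm:main}, even for strongly connected, locally finite graphs, and even if one may split all vertices simultaneously.

\begin{example}\label{ex:unbounded}
Let $E$ have vertices $a_n$ and $b_{n,0},\ldots,b_{n,n}$ for $n\in\N$. For each $n$ draw one edge from $a_{n+1}$ to $a_n$, $n+3$ edges from $a_n$ to $b_{n,0}$, one edge from $b_{n,i}$ to $b_{n,i+1}$ for $0\le i<n$, and two edges from $b_{n,n}$ to $a_{n+1}$. Let $F$ be the splitting obtained by dividing each of $b_{n,n},b_{n,n-1},\ldots,b_{n,0}$ in two, in this order, for every $n$. Then $X_E\cong X_F$.

The points of $X_E$ with exactly $n+3$ preimages under the shift form the set $Z(b_{n,0})$, and they all have the same first $n$ edges. In $X_F$ the corresponding set is $Z(b_{n,0}^1)\cup Z(b_{n,0}^2)$. So for any conjugacy $\phi:X_E\to X_F$ and any $n$, the first edge of $\phi(x)$ is not determined by the first $n$ edges of $x$. In other words, no conjugacy $X_E\to X_F$ is a bounded sliding block code. A simultaneous out-splitting as in \cite{BP} induces a $2$-block code with a $1$-block inverse. Hence no finite chain of simultaneous out-splittings and their inverses leads from $E$ to $F$.
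\end{example}

The second example shows that approximation cannot be improved to equality in Theorem~\ref{thm:main}, even for the full shift over $\N$.

\begin{example}
Let $E$ have one vertex $v$ and distinct loops $a_n,b_n,c_n$ for $n\in\N$. Let $\phi$ interchange $a_n$ and $b_n$ wherever the next edge is $c_n$. Then $\phi$ is an involution, and it is a conjugacy by Lemma~\ref{lem:test}. For $y\in\Pa E$ consider the function $\Phi_y$ that sends $e$ to the first edge of $\phi(ey)$. For a split conjugacy the analogous function is the same for all $y$ in a member of the Markov partition. It is therefore locally constant in $y$ for any composition of split conjugacies. Here $\Phi_v$ is the identity, while $\Phi_y$ is the transposition of $a_n$ and $b_n$ when $y\in Z(c_n)$. Every neighborhood of $v$ contains some $Z(c_n)$, so $\phi$ is not a composition of split conjugacies.
\end{example}

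The third example shows that the total amalgamation is not a conjugacy invariant once there are infinitely many vertices.

\begin{example}
Let $E$ have vertices $u_0,u_1,\ldots$, two loops at $u_0$, and one edge from $u_{n+1}$ to $u_n$ for each $n\ge0$. Let $F$ be the splitting obtained by dividing $u_0,u_1,\ldots$ in two, in this order. It has one edge from $u_0^i$ to $u_0^j$ and one edge from $u_{n+1}^i$ to $u_n^i$, for $i,j\in\{1,2\}$ and $n\ge0$. Neither $A_E$ nor $A_F$ has two equal columns, so each graph is its own total amalgamation. The graphs are not isomorphic, although $X_E\cong X_F$.
\end{example}

\section{Graph $C^*$-algebras and Leavitt Path Algebras}\label{sec:algebras}

We finish by returning to the isomorphisms of \cite{OTW}. We write $p_v,s_e$ for the standard generators of $C^*(E)$, and $q_u,t_g$ for those of a second graph algebra $C^*(G)$.

The graph groupoid is $\G_E=\{(x,m-n,y):x,y\in\Pa E,\ \sigma^m(x)=\sigma^n(y)\}$. Its operations and topology are defined in terms of $(\Pa E,\sigma)$, so a conjugacy $\phi$ induces an isomorphism $(x,k,y)\mapsto(\phi(x),k,\phi(y))$ of topological groupoids. We use the following known facts.
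\begin{itemize}
\item[(F1)] There is an isomorphism $C^*(E)\cong C^*(\G_E)=C^*_r(\G_E)$ that takes $p_v$ and $s_e$ to the characteristic functions of $Z(v)$ and $\{(ey,1,y):y\in Z(r(e))\}$. It takes $\cD(E):=\overline{\operatorname{span}}\{s_\mu s_\mu^*:\mu\in E^*\}$ onto $C_0(\Pa E)$ \cite[Section~2.3]{BCW}.
\item[(F2)] For any commutative ring $R$ with identity, the same formulas identify the Leavitt path algebra $L_R(E)$ with the Steinberg algebra of $\G_E$ \cite[Example~3.2]{CS}.
\item[(F3)] Elements of $C^*_r(\G_E)$ may be regarded, injectively, as functions in $C_0(\G_E)$, with multiplication given by convolution \cite[Proposition~II.4.2]{Ren}.
\end{itemize}

\begin{definition}
A $*$-isomorphism $\pi:C^*(E)\to C^*(G)$ is a \emph{subdivision} if there are finite sets $V_v\subseteq G^0$ and $S_e\subseteq G^1$ with
\[
\pi(p_v)=\sum_{u\in V_v}q_u\quad\text{and}\quad\pi(s_e)=\sum_{g\in S_e}t_g\qquad\text{for all $v\in E^0$ and $e\in E^1$.}
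\]
\end{definition}

\begin{lemma}\label{lem:explicit}
If $\cP$ is a Markov partition of $\Pa E$, then
\begin{equation}\label{eq:explicit}
p_v\mapsto\sum_{P\in\cP,\ P\subseteq Z(v)}q_P,\qquad s_e\mapsto\sum_{P\in\cP,\ P\subseteq Z(r(e))}t_{(e,P)}
\end{equation}
defines a subdivision $C^*(E)\to C^*(E_\cP)$. These formulas and their adjoints also define an isomorphism $L_R(E)\to L_R(E_\cP)$.
\end{lemma}

\begin{proof}
The groupoid isomorphism induced by $\kappa_\cP$ carries the sets representing $p_v$ and $s_e$ onto the disjoint unions of the sets representing the summands. Now apply (F1) and (F2).
\end{proof}

\begin{lemma}\label{lem:converse}
If there is a subdivision $\pi:C^*(E)\to C^*(G)$, then $\Pa E\cong\Pa G$.
\end{lemma}

\begin{proof}
Since $\pi(s_e^*s_e)=\sum_{g\in S_e}q_{r(g)}$ is a projection, the edges in $S_e$ have distinct ranges. Hence
\begin{equation}\label{eq:diag}
\pi(s_e)\,d\,\pi(s_e)^*=\sum_{g\in S_e}t_gdt_g^*\qquad\text{for all } d\in\cD(G),
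\end{equation}
and induction on the length of paths gives $\pi(\cD(E))\subseteq\cD(G)$. The map $\pi$ intertwines the gauge actions, so each $a\in\pi^{-1}(\cD(G))$ is gauge invariant and commutes with $\cD(E)$. Regard $a$ as a function on $\G_E$ by (F3). Gauge invariance forces $a(x,k,y)=0$ for $k\ne0$, and commuting with $C_0(\Pa E)$ forces $a(x,0,y)=0$ for $x\ne y$. Thus $a\in\cD(E)$. It follows that $\pi(\cD(E))=\cD(G)$, and there is a homeomorphism $\chi:\Pa G\to\Pa E$ with $\pi(f)=f\circ\chi$ for $f\in C_0(\Pa E)$.

Every $g\in G^1$ lies in some $S_e$. Indeed, by gauge equivariance $t_g$ is a limit of linear combinations of elements $\pi(s_\mu s_\nu^*)$ with $l(\mu)=l(\nu)+1$. If $g$ were in no $S_e$, then left multiplication by $t_g^*$ would annihilate all of these, giving $t_g^*t_g=0$, which is false.

By \eqref{eq:diag} we have $\chi^{-1}(Z(e))=\bigcup_{g\in S_e}Z(g)$, so $\chi$ maps $\Pa G^{\ge1}$ onto $\Pa E^{\ge1}$. The function $s_efs_e^*$ equals $f\circ\sigma$ on $Z(e)$ and vanishes elsewhere. Evaluating \eqref{eq:diag} with $d=\pi(f)$ at a point $x\in Z(g)$, where $g\in S_e$, therefore gives $f(\sigma(\chi(x)))=f(\chi(\sigma(x)))$ for all $f$. So $\chi$ commutes with the shifts, and consequently it preserves lengths.
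\end{proof}

\begin{theorem}\label{thm:algebra}
For arbitrary countable graphs $E$ and $F$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Pa E\cong\Pa F$.
\item[(ii)] $E$ and $F$ have a common splitting.
\item[(iii)] There are a graph $G$ and subdivisions $C^*(E)\to C^*(G)$ and $C^*(F)\to C^*(G)$.
\end{itemize}
If neither graph has a sink, and no source of either graph is an infinite emitter, these are also equivalent to
\begin{itemize}
\item[(iv)] $X_E\cong X_F$.
\end{itemize}
When $G$ is a common splitting, we have $\G_E\cong\G_G\cong\G_F$, and \eqref{eq:explicit} gives isomorphisms $C^*(E)\cong C^*(G)\cong C^*(F)$ and $L_R(E)\cong L_R(G)\cong L_R(F)$ for every commutative ring $R$ with identity.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii). Lemma~\ref{lem:explicit}, with Lemmas~\ref{lem:kappa} and~\ref{lem:moves}, gives (ii)$\Rightarrow$(iii) and the last assertion. Lemma~\ref{lem:converse} gives (iii)$\Rightarrow$(i), and Proposition~\ref{prop:flat} gives (i)$\Leftrightarrow$(iv).
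\end{proof}

\begin{remark}
The condition on sources cannot be omitted for (iv). If $E$ consists of a source emitting infinitely many edges to a vertex with one loop, then $X_E=X_{E^\flat}$, but $C^*(E)$ is unital and $C^*(E^\flat)$ is not. This graph is used for a similar purpose in \cite{BCGW1,BCGW2}. Corollary~\ref{cor:edge} gives the correct statement when such sources are present. Note also that Theorem~\ref{thm:algebra} supplies explicit isomorphisms for the graphs of Example~\ref{ex:unbounded}, where no conjugacy satisfies the hypothesis of \cite[Theorem~8.16]{OTW}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABCE}
B.~Armstrong, K.~A.~Brix, T.~M.~Carlsen, and S.~Eilers, \emph{Conjugacy of local homeomorphisms via groupoids and $C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{43} (2023); arXiv:2105.00479.

\bibitem{BP}
T.~Bates and D.~Pask, \emph{Flow equivalence of graph algebras}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 367--382.

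\bibitem{BCGW1}
G.~Boava, G.~G.~de~Castro, D.~Gon\c{c}alves, and D.~W.~van~Wyk, \emph{Algebras of one-sided subshifts over arbitrary alphabets}, arXiv:2211.02148.

\bibitem{BCGW2}
G.~Boava, G.~G.~de~Castro, D.~Gon\c{c}alves, and D.~W.~van~Wyk, \emph{$C^*$-algebras of one-sided subshifts over arbitrary alphabets}, arXiv:2312.17644.

\bibitem{BFK}
M.~Boyle, J.~Franks, and B.~Kitchens, \emph{Automorphisms of one-sided subshifts of finite type}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 421--449.

\bibitem{BC}
K.~A.~Brix and T.~M.~Carlsen, \emph{Cuntz--Krieger algebras and one-sided conjugacy of shifts of finite type and their groupoids}, J. Aust. Math. Soc. \textbf{109} (2020); arXiv:1712.00179.

\bibitem{BCW}
N.~Brownlowe, T.~M.~Carlsen, and M.~F.~Whittaker, \emph{Graph algebras and orbit equivalence}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 389--417.

\bibitem{CS}
L.~O.~Clark and A.~Sims, \emph{Equivalent groupoids have Morita equivalent Steinberg algebras}, J. Pure Appl. Algebra \textbf{219} (2015), 2062--2075.

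\bibitem{GR}
D.~Gon\c{c}alves and D.~Royer, \emph{Infinite alphabet edge shift spaces via ultragraphs and their $C^*$-algebras}, Int. Math. Res. Not. (2019); arXiv:1703.05069.

\bibitem{Kit}
B.~P.~Kitchens, Symbolic Dynamics: One-sided, Two-sided and Countable State Markov Shifts, Universitext, Springer, Berlin, 1998.

\bibitem{OTW}
W.~Ott, M.~Tomforde, and P.~N.~Willis, \emph{One-sided shift spaces over infinite alphabets}, NYJM Monographs \textbf{5} (2014). Numbering refers to arXiv:1209.1760.

\bibitem{Ren}
J.~Renault, A Groupoid Approach to $C^*$-Algebras, Lecture Notes in Mathematics, vol.~793, Springer, Berlin, 1980.

\bibitem{Web}
S.~B.~G.~Webster, \emph{The path space of a directed graph}, Proc. Amer. Math. Soc. \textbf{142} (2014), 213--225.

\bibitem{Wil}
R.~F.~Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. (2) \textbf{98} (1973), 120--153; errata, \textbf{99} (1974), 380--381.

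\end{thebibliography}

\end{document}
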